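\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remarks}{Remarks}
\newtheorem*{remark}{Remark}

\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\Mat}{{\rm Mat}}
\newcommand{\End}{{\rm End}}
\newcommand{\rk}{{\rm rk}}
\newcommand{\TI}{{\rm TI}}
\newcommand{\diag}{{\rm diag}}

\begin{document}

\title[The inversion rule and tensor isomorphism]{The inversion rule and the proof complexity of tensor isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Galesi, Grochow, Pitassi and She added the rule ``from $AB=I$ infer $BA=I$'' to the polynomial calculus. They conjectured that, over any field, the resulting system PC+Inv needs degree $\Omega(n)$ to refute isomorphism of $n\times n\times n$ tensors. We disprove this: over every algebraic extension of $\mb F_p$, degree $36p^2$ suffices for all $n$ and all unsatisfiable instances. The proof uses an Ulrich module for the equations of the Lang map. We also answer their question whether any lower bound for PC+Inv can be proved. We give a linear degree lower bound for an explicit quadratic system over every field, and an exponential lower bound on the bit size of refutations of tensor isomorphism over $\mb Q$.
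\end{abstract}

\maketitle

\section*{Introduction}
In this paper $F$ is a field, $K$ is its algebraic closure, $x=(x_i)$ is a finite list of variables and $\mc S$ is a finite subset of $F[x]$. We call $\mc S$ {\it unsatisfiable} if it has no common zero over $K$. The {\it degree} of a matrix over $K[x]$ is the largest degree of an entry. A derivation from $\mc S$ in the {\it polynomial calculus} (PC) of \cite{CEI} is a finite sequence of steps. Each step produces an element of $\mc S$, or a polynomial $x_if$ or $af+bg$, where $a,b\in F$ and $f,g$ were produced before. In the system {\it PC+Inv} of \cite{GGPS} one may also apply the {\it inversion rule}: if $A$ and $B$ are square matrices over $F[x]$ of the same size and all entries of $AB-I$ have been produced, then one may produce the entries of $BA-I$. The size of these matrices is unrestricted. A {\it refutation} is a derivation of $1$. Its {\it degree} is the maximum of the degrees of the polynomials produced and of the numbers $\deg A+\deg B$ over all applications of the inversion rule.\footnote{The definition in \cite{GGPS} does not say explicitly whether $A$ and $B$ contribute to the degree. We count them, which makes upper bounds harder to obtain; see Remarks~\ref{rems.criterion}.1.}

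For a triple $g=(g_1,g_2,g_3)$ of $n\times n$ matrices and an $n\times n\times n$ tensor $T$ over a commutative ring we put $g\cdot T=(g_1\otimes g_2\otimes g_3)T$. Let $T$ and $T'$ be such tensors over $F$, and let $X$ and $X'$ be triples of matrices of variables. The {\it tensor isomorphism system} $\TI(T,T')$ consists of the entries of
$$X\cdot T-T',\qquad X_sX'_s-I,\qquad X'_sX_s-I\qquad(s=1,2,3).$$
It is unsatisfiable exactly when $T$ and $T'$ are not isomorphic over $K$.

Galesi, Grochow, Pitassi and She \cite{GGPS} proved that, over any field, some of these systems need PC degree $\Omega(n)$. Their proof rests on the lower bounds of Berkholz and Grohe \cite{BG} for graph isomorphism. They also showed that PC needs linear degree to derive $BA=I$ from $AB=I$, which is one of the hard matrix identities of Soltys and Cook \cite{SC}. This led them to introduce PC+Inv and to make the following conjecture \cite[Conj.~1.7]{GGPS}: {\it over any field, isomorphism of $n\times n\times n$ tensors requires degree $\Omega(n)$ in PC+Inv}. It formalises their expectation that PC+Inv cannot solve tensor isomorphism in polynomial time. They left it open to prove a lower bound for PC+Inv on any system at all, and proposed the modular counting principles as a first test.

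The inversion and rank principles have since been studied as statements to be proved. Garl\'ik, Gryaznov, Ren and Tzameret \cite{GGRT} obtained exponential size lower bounds for the weak rank principle in polynomial calculus resolution over $\mb F_2$, and Kunisky and Yu \cite{KY} determined the sum-of-squares degree of both principles. We know of no earlier progress on the above questions about inversion as a rule.

In Section~\ref{s.criterion} we give a criterion for refutability in low degree in characteristic $p$. It shows at once that every unsatisfiable Boolean system of degree $d$ has a refutation of degree at most $4p^2d$. The system $\TI(T,T')$ does not confine its variables to finite sets, so to apply the criterion we pass to a covering given by the Lang map \cite{La}. In Section~\ref{s.frobenius} we use Ulrich modules to represent the functions on this covering by matrices of small degree. In Section~\ref{s.tensors} we prove the main result, Theorem~\ref{thm.main}: if $F$ is algebraic over $\mb F_p$, then every unsatisfiable system $\TI(T,T')$ has a PC+Inv refutation of degree at most $36p^2$. No field equations are added. So the conjecture fails over every finite field and over its algebraic closure. We do not decide it for the remaining fields.

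In Section~\ref{s.lower} we prove two lower bounds. The first is a degree bound $n-\log_2(3n)$, over every field, for a quadratic system in $n+2$ variables. The second is a bound $2^{\Omega(n)}$ on the bit size of refutations of tensor isomorphism over $\mb Q$. So over $\mb Q$, in the bit model, the expectation about polynomial time is correct.

\section{Projectors and a criterion for refutability}\label{s.criterion}

Let $J_D\subseteq K[x]$ be the $K$-span of the products $gf$ with $f\in\mc S$, $g$ a monomial and $\deg(gf)\le D$. For matrices $P,Q$ over $K[x]$ we write $P\equiv_DQ$ if all entries of $P-Q$ lie in $J_D$. Multiplying such a congruence on either side by a matrix of degree $\le d$ gives a congruence $\equiv_{D+d}$.

A {\it $D$-projector} is a square matrix $P$ over $K[x]$ with $\deg P\le D$ and $P^2\equiv_{2D}P$. Two $D$-projectors $P$ and $Q$, possibly of different sizes, are {\it linked} if there are matrices $\alpha,\beta$ of degree $\le D$ with
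$$\alpha\beta\equiv_{2D}P\text{\quad and\quad}\beta\alpha\equiv_{2D}Q.$$
This relation is symmetric and compatible with direct sums, and $P$ is linked to $gPg^{-1}$ for every invertible matrix $g$ over $K$. We will not need it to be transitive. A {\it $D$-rank} is a $\mb Q$-valued function $\mu$ on the $D$-projectors such that $\mu(I_1)=1$, $\mu(P\oplus Q)=\mu(P)+\mu(Q)$, and $\mu(P)=\mu(Q)$ whenever $P$ and $Q$ are linked.

The first lemma extends the observation of \cite{SC} and \cite{SU} that the inversion principle implies the rank and pigeonhole principles. Its point is that any number of links can be used at once without raising the degree.

\begin{lemma}\label{lem.rank}
If there is no $D$-rank, then $\mc S$ has a PC+Inv refutation of degree at most $4D$.
\end{lemma}

\begin{proof}
Form the free abelian group on the $D$-projectors and divide by the relations $[P\oplus Q]=[P]+[Q]$ and, for linked $P$ and $Q$, $[P]=[Q]$. If the image of $[I_1]$ had infinite order, some homomorphism to $\mb Q$ would map it to $1$, and this would be a $D$-rank. So in the free abelian group we have
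$$k[I_1]=\sum_i(L_i-L'_i)$$
for some $k\ge1$, where $L_i$ and $L'_i$ are the two sides of a relation, in either order and with repetitions allowed. For each $i$ the direct sum of the projectors in $L_i$ is linked to the direct sum of those in $L'_i$. Let $Q$ be the direct sum of the projectors in all the $L'_i$, and let $r$ be its size. The direct sum of the projectors in all the $L_i$ is $P=I_k\oplus Q$, up to the order of the summands. Hence $P$ and $Q$ are linked, say by $\alpha$ and $\beta$.

Let $\iota$ be the $(k+r)\times r$ matrix of the inclusion of the last $r$ coordinates. Put
$$A=\alpha Q+\iota(I-Q)\text{\quad and\quad}B=Q\beta+(I-Q)\iota^T.$$
These matrices have degree $\le2D$. Since $Q(I-Q)\equiv_{2D}0$, we have
$$AB\equiv_{4D}\alpha Q\beta+\iota(I-Q)\iota^T.$$
Moreover $\alpha Q\beta\equiv_{4D}(\alpha\beta)^2\equiv_{4D}P^2\equiv_{4D}P$. So $AB\equiv_{4D}I_{k+r}$, although $A$ has only $r$ columns.

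The coefficients of $A$ and $B$, and those needed to witness the last congruence, lie in a finite extension $F'$ of $F$. Replace each of them by its matrix in the regular representation of $F'$ over $F$. Since $\mc S\subseteq F[x]$, this gives a congruence of the same kind over $F$, with $k$ and $r$ multiplied by $[F':F]$. The entries of $AB-I$ now have PC derivations of degree $\le4D$. Make $A$ and $B$ square by appending zero columns to $A$ and zero rows to $B$. This does not change $AB$, and the last diagonal entry of $BA-I$ is $-1$.
\end{proof}

For the rest of this section and in Sections~\ref{s.frobenius} and \ref{s.tensors}, the field $F$ has characteristic $p>0$. The next lemma is a version with degree bounds of the homotopy invariance of algebraic $K$-theory up to $p$-torsion, which is due to Weibel \cite{We}.

\begin{lemma}\label{lem.homotopy}
Let $\mu$ be a $D$-rank and let $E$ be a matrix over $K[x]$ with $E^2=E$ and $\deg E\le D/2$. Then $\mu(E)=\rk\,E(0)$.
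\end{lemma}

\begin{proof}
All zero matrices are linked, so $\mu$ vanishes on them. Therefore $\mu$ agrees with the rank on idempotent matrices over $K$.

Let $P$ and $Q$ be idempotents of degree $\le D/2$ with $(P-Q)^2=0$. Then $P-PQP=P(P-Q)^2P=0$, and likewise $Q=QPQ$. So $P$ and $Q$ are linked by $PQ$ and $QP$, and $\mu(P)=\mu(Q)$. In particular we may delete the off-diagonal block of a block triangular idempotent with two diagonal blocks. By induction, the value of $\mu$ on any block triangular idempotent of degree $\le D/2$ is the sum of its values on the diagonal blocks.

Let $r$ be the size of $E$, let $s>\deg E$ be a power of $p$ and let $t$ be a new variable. The module $K[x,t]^r$ is free over $K[x,t^s]$, with basis the $t^ie_j$, $0\le i<s$. In this basis the idempotent $E(tx)$ has a matrix $E_0+t^sE_1$, where $E_0$ and $E_1$ are matrices over $K[x]$ of degree $\le D/2$. So $E_0$ and $E_0+E_1$ are idempotent and $E_1^2=0$. It follows that $\mu(E_0)=\mu(E_0+E_1)$.

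Now $E_0$ is the action of $E(tx)$ modulo $t^s$. It is block triangular with $s$ diagonal blocks $E(0)$. Similarly $E_0+E_1$ is the action of $E(tx)$ modulo $t^s-1=(t-1)^s$. In the basis $(t-1)^ie_j$ it is block triangular with $s$ diagonal blocks $E$. Thus $s\cdot\rk\,E(0)=s\mu(E)$.
\end{proof}

We can now state the criterion. In its proof a vector over $\mb F_p$ is tested for being zero by evaluating all linear forms on it, as in the method of Razborov and Smolensky \cite{Ra,Sm}.

\begin{proposition}\label{prop.criterion}
Let $N,d\ge1$ and $0\le l\le m$, let $R$ be a commutative $K$-subalgebra of $\Mat_N(K[x])$, and let $u_1,\ldots,u_m\in R$ have degree $\le d$. Assume the following.
\begin{enumerate}[{\rm(a)}]
\item $u_j^p=u_j$ for $j\le l$, and $u_j^p\equiv_{pd}u_j$ for $j>l$.
\item Some nonzero vector in $K^N$ is killed by $u_1(0),\ldots,u_l(0)$.
\item For every $a\in\mb F_p^m$ with $a_1=\cdots=a_l=0$ there are $z_1,\ldots,z_m\in R$ of degree $\le d$ with $\sum_jz_j(u_j-a_j)\equiv_d1$.
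\end{enumerate}
Then $\mc S$ has a PC+Inv refutation of degree at most $4p^2d$.
\end{proposition}

\begin{proof}
Put $D=p^2d$. By Lemma~\ref{lem.rank} it is enough to derive a contradiction from the existence of a $D$-rank $\mu$. We regard matrices over $R$ as block matrices over $K[x]$.

Fix $a$ and $z=(z_j)$ as in (c). Let $H$ be a polynomial over $K$ of degree $\le2p^2$ in indeterminates $U_1,\ldots,U_m,Z_1,\ldots,Z_m$, which becomes zero whenever $U$ is specialised to a point of $\mb F_p^m$. Division with remainder gives $H=\sum_jH_j\cdot(U_j^p-U_j)$ with $\deg H_j\le2p^2-p$. So (a) implies
\begin{equation}\label{eq.transfer}
H(u,z)\equiv_{2D}0.
\end{equation}
For $\lambda\in\mb F_p^m$ and $c\in\mb F_p$ put $e(\lambda,c)=1-(\lambda\cdot u-c)^{p-1}$, where $\lambda\cdot u=\sum_j\lambda_ju_j$. By \eqref{eq.transfer} this is a $D$-projector.

Consider the free $R$-module with basis $b_\lambda$, $\lambda\in\mb F_p^m$, and let $\varepsilon_1,\ldots,\varepsilon_m$ be the standard basis of $\mb F_p^m$. Put $v_j=u_j-a_j$. For $c\in\mb F_p$ and $t\in\mb F_p^\times$ define endomorphisms $\Pi_c$, $S_{j,t}$ and $S$ by
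\begin{gather*}
\Pi_cb_\lambda=e(\lambda,\lambda\cdot a+c)\,b_\lambda,\qquad
S_{j,t}b_\lambda=\begin{cases}
tz_j\,b_{\lambda+t^{-1}\varepsilon_j}&\text{if }\lambda_j=0,\\
b_{\lambda+t^{-1}\varepsilon_j}&\text{if }\lambda_j\ne0,
\end{cases}\\
S=\sum_{j=1}^m\sum_{t\in\mb F_p^\times}\big(1-(v_j-t)^{p-1}\big)S_{j,t}.
\end{gather*}
As polynomials in $u$ and $z$, the entries of $\Pi_c$ have degree $\le p-1$ and those of $S$ have degree $\le p$. So the entries of $\alpha=S\Pi_0$ and $\beta=S^{p-1}\Pi_1$ have degree $\le p^2$ in $u$ and $z$. Hence $\alpha$ and $\beta$ have degree $\le D$ in $x$.

For a moment replace $u$ by a point of $\mb F_p^m$ and $z$ by indeterminates. Then $\Pi_c$ is the projection onto the span of the $b_\lambda$ with $\lambda\cdot v=c$, and $S$ is the sum of the $S_{j,v_j}$ with $v_j\ne0$. Each of these summands raises $\lambda\cdot v$ by $1$, so $S\Pi_c=\Pi_{c+1}S$. The summands commute, since they act on different coordinates of $\lambda$, and $S_{j,v_j}^p=v_jz_jI$. As the characteristic is $p$, we get $S^p=(z\cdot v)I$. Therefore $\alpha\beta=(z\cdot v)\Pi_1$ and $\beta\alpha=(z\cdot v)\Pi_0$.

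Returning to $R$, we see from \eqref{eq.transfer} and (c) that $\alpha\beta\equiv_{2D}\Pi_1$ and $\beta\alpha\equiv_{2D}\Pi_0$. So $\mu(\Pi_0)=\mu(\Pi_1)$, that is,
\begin{equation}\label{eq.balance}
\sum_{\lambda\in\mb F_p^m}\Big(\mu\big(e(\lambda,\lambda\cdot a)\big)-\mu\big(e(\lambda,\lambda\cdot a+1)\big)\Big)=0.
\end{equation}
Sum \eqref{eq.balance} over all $a$ with $a_1=\cdots=a_l=0$. If $\lambda_j\ne0$ for some $j>l$, then $\lambda\cdot a$ takes every value equally often, so the terms belonging to $\lambda$ cancel. For the other $\lambda$ we have $\lambda\cdot a=0$. After division by $p^{m-l}$ we are left with
\begin{equation}\label{eq.marginal}
\sum_{\lambda\in\mb F_p^l\times0}\Big(\mu\big(e(\lambda,0)\big)-\mu\big(e(\lambda,1)\big)\Big)=0.
\end{equation}
By (a) the matrices in \eqref{eq.marginal} are idempotent over $K[x]$, and their degree is at most $(p-1)d\le D/2$. The matrices $u_1(0),\ldots,u_l(0)$ are simultaneously diagonalisable with eigenvalues in $\mb F_p$. For $w\in\mb F_p^l$ let $n_w$ be the dimension of the corresponding joint eigenspace. By Lemma~\ref{lem.homotopy} we have $\mu(e(\lambda,c))=\sum_{\lambda\cdot w=c}n_w$. If $w\ne0$, the equations $\lambda\cdot w=0$ and $\lambda\cdot w=1$ have equally many solutions $\lambda$. So the left-hand side of \eqref{eq.marginal} equals $p^ln_0$, which is nonzero by (b).
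\end{proof}

To apply the proposition to elements with values in a larger finite field we use their coordinates over $\mb F_p$. Let $q=p^e$, let $\gamma_1,\ldots,\gamma_e$ be a basis of $\mb F_q\subseteq K$ over $\mb F_p$, and let $\gamma_1^*,\ldots,\gamma_e^*$ be the dual basis for the trace form. The polynomials $\tau_j(t)=\sum_{k=0}^{e-1}(\gamma_jt)^{p^k}$ have degree $q/p$, vanish at $0$ and satisfy
\begin{equation}\label{eq.digits}
\tau_j(t)^p-\tau_j(t)=\gamma_j(t^q-t)\text{\quad and\quad}\sum_{j=1}^e\gamma_j^*\tau_j(t)=t.
\end{equation}
The second identity holds because both sides have degree $<q$ and agree on $\mb F_q$.

\begin{theorem}\label{thm.finite}
Let $\mc S$ be an unsatisfiable system of polynomials of degree $\le d$ over a field of characteristic $p$. Assume that $\mc S$ contains all the $x_i^2-x_i$, or that it contains all the $x_i^q-x_i$ for some power $q>1$ of $p$. Then $\mc S$ has a PC+Inv refutation of degree at most $4p^2d$.
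\end{theorem}

\begin{proof}
In the first case put $q=p$. In both cases $x_i^q-x_i\in J_q$ and $q\le pd$. We apply Proposition~\ref{prop.criterion} with $N=1$, $R=K[x]$, $l=0$ and the elements $u_{ij}=\tau_j(x_i)$. Condition (a) follows from \eqref{eq.digits} and (b) is vacuous. Given $a_{ij}\in\mb F_p$, put $b_i=\sum_j\gamma_j^*a_{ij}$ and choose $f\in\mc S$ with $f(b)\ne0$. There are polynomials $h_i$ of degree $<d$ with
$$1-f/f(b)=\sum_ih_i(x_i-b_i)=\sum_{i,j}h_i\gamma_j^*(u_{ij}-a_{ij}).$$
This gives (c).
\end{proof}

\begin{remarks}\label{rems.criterion}
1.\ If the degrees of $A$ and $B$ were ignored, every unsatisfiable system $f_1,\ldots,f_k$ would have a refutation of degree $\max_i\deg f_i$. Indeed, let $\sum_ig_if_i=1$. With matrix units indexed by $0,\ldots,k+1$ put $E=\sum_if_ie_{i,0}$, $B=I+\sum_ig_ie_{k+1,i}$ and $A=(I+E)B^{-1}$. Then $AB-I=E$ and $BA-I=E+e_{k+1,0}$. Theorem~\ref{thm.degree} below shows that nothing of this kind happens under our convention.\\
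2.\ The modular counting principles are quadratic Boolean systems. So in characteristic $p$ they have refutations of degree at most $8p^2$, whatever the modulus.\\
3.\ By Theorem~\ref{thm.finite} and the usual translation of 3-CNF formulas, it is coNP-hard to decide whether a system over $\mb F_2$ has a PC+Inv refutation of degree $\le48$. For PC and any fixed degree the corresponding problem is solvable in polynomial time \cite{CEI}.
\end{remarks}

\section{Matrix solutions of Frobenius equations}\label{s.frobenius}

Let $q>1$ be a power of $p$. We want to solve the equations $y_i^q=\sum_jc_{ij}y_j$, $1\le i\le m$, by commuting matrices over the polynomial ring $K[c]$. The regular representation gives a solution, but in it the degree of a monomial such as $y_1\cdots y_m$ grows with $m$, however large $q$ is. We need a solution in which all monomials of degree $<q$ have degree $\le1$ in the $c_{ij}$.

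We obtain it by combining two known constructions of Ulrich modules. The first concerns Veronese embeddings. Here existence is due to Eisenbud and Schreyer \cite{ES}, and we use the line bundle on $(\mb P^1)^M$ described by Beauville \cite[\S3]{Be}. We need the following case of \cite[Prop.~2.1]{ES}: {\it a coherent sheaf $\mc E$ on $\mb P^M$ with full support, such that $\mc E(-1),\ldots,\mc E(-M)$ have no cohomology, is a direct sum of copies of $\mc O_{\mb P^M}$}.

\begin{lemma}\label{lem.veronese}
Let $M,r\ge1$, let $z_1,\ldots,z_M$ be indeterminates and put $c_i=z_i^r$. There is a $K[z]$-module $W$ with nonzero fibre at every point of $K^M$, which has a finite basis over $K[c]$ in which every monomial in $z$ of degree $\le r$ has a matrix of degree $\le1$ in $c$.
\end{lemma}

\begin{proof}
On $P=(\mb P^1)^M$, with coordinates $(s_i:t_i)$, define $\sigma_0,\ldots,\sigma_M$ by $\prod_i(s_i+t_i\xi)=\sum_j\sigma_j\xi^j$. These are sections of $\mc O(1,\ldots,1)$ without common zero. So
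$$\pi=(\sigma_0^r:\cdots:\sigma_M^r):P\to\mb P^M$$
is a morphism with $\pi^*\mc O(1)=\mc O(r,\ldots,r)$. As this bundle is ample, $\pi$ is finite and surjective. Put $\mc L=\mc O(r-1,2r-1,\ldots,Mr-1)$. For $1\le i\le M$ the $i$-th factor of $\mc L\otimes\pi^*\mc O(-i)$ is $\mc O_{\mb P^1}(-1)$, so this sheaf has no cohomology by the K\"unneth formula. Hence $\mc E=\pi_*\mc L$ is a trivial bundle.

Let $P_0$ be the open set $\sigma_0\ne0$ and put $W=H^0(P_0,\mc L)$. Let $z_j$ act on $W$ as $\sigma_j/\sigma_0$. Then $P_0$ is the preimage under $\pi$ of an affine chart with coordinates $c_j$, so a $K$-basis of $H^0(\mb P^M,\mc E)$ is a $K[c]$-basis of $W$. A monomial in $z$ of degree $\le r$ has the form $\sigma/\sigma_0^r$ for a section $\sigma$ of $\pi^*\mc O(1)$. Multiplication by $\sigma$ gives a map $\mc E\to\mc E(1)$, that is, a matrix of linear forms on $\mb P^M$. Its dehomogenisation is the matrix of the monomial.

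Finally, $(z_1,\ldots,z_M):P_0\to K^M$ is the map given by the elementary symmetric functions. It is finite and surjective, so all fibres of $W$ are nonzero.
\end{proof}

The second construction is that of Herzog, Ulrich and Backelin \cite{HUB} for complete intersections. For our equations it has a short form in characteristic $p$, which is the first part of the next proof.

\begin{proposition}\label{prop.frobenius}
Let $c_{ij}$, $1\le i,j\le m$, be indeterminates. There are commuting square matrices $Y_1,\ldots,Y_m$ over $K[c]$ such that
\begin{enumerate}[{\rm(i)}]
\item $Y_i^q=\sum_jc_{ij}Y_j$ for all $i$.
\item Every monomial of degree $\le q-1$ in the $Y_i$ has degree $\le1$ in $c$.
\item If $\kappa\in\Mat_m(K)$ and $\eta\in K^m$ satisfy $\eta_i^q=\sum_j\kappa_{ij}\eta_j$ for all $i$, then the matrices $Y_i(\kappa)$ have a common eigenvector with eigenvalues $\eta_i$.
\end{enumerate}
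\end{proposition}

\begin{proof}
Let $A=K[y,z]$ be the polynomial ring in variables $y_i$ and $z_{ij}$, all of degree $1$. Take the $q\times q$ matrix with $z_{ij}$ in the $q-1$ places just below the diagonal, $y_j$ in the upper right corner and zeros elsewhere. Its $q$-th power is $z_{ij}^{q-1}y_jI$. Let $V$ be the tensor product over $A$ of $m^2$ copies of $A^q$, indexed by the pairs $(i,j)$, and let $N_{ij}\in\End_A(V)$ act by this matrix on the factor $(i,j)$. The $N_{ij}$ commute. So the endomorphisms $\psi_i=y_i-\sum_jN_{ij}$ commute, and
\begin{equation}\label{eq.root}
\psi_i^q=f_i\cdot{\rm id},\text{\quad where\quad}f_i=y_i^q-\sum_jz_{ij}^{q-1}y_j.
\end{equation}
Put $U=V/\sum_i\psi_iV$. This is a graded $A$-module which is killed by the $f_i$.

We show that $U$ is free over $K[z]$ with a basis in degree $0$. On $V/(z)V$ we have $\psi_i=y_i-\sum_j\nu_{ij}y_j$, where the $\nu_{ij}$ are commuting nilpotent matrices over $K$. The $m\times m$ matrix $(\delta_{ij}-\nu_{ij})$ is invertible over the commutative ring $K[\nu]$. Therefore $(\psi,z)V=(y,z)V$, and $U/(z)U$ is the degree $0$ part of $V$.

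Let $C$ be the commutative graded $A$-algebra generated by the $N_{ij}$. It is finite over $A$, and $V$ is free over $A$, so $V$ is a Cohen--Macaulay $C$-module of dimension $m+m^2$. By the previous paragraph the $m+m^2$ elements $\psi_i$, $z_{ij}$ are a homogeneous system of parameters for $V$. Hence they form a $V$-regular sequence, and the $z_{ij}$ form a $U$-regular sequence. So $U$ is a free graded $K[z]$-module, and any $K$-basis of its degree $0$ part is a basis. In such a basis a monomial of degree $k$ in $y$ acts by a matrix of forms of degree $k$ in $z$.

Let $W$ be the module of Lemma~\ref{lem.veronese} for the variables $z_{ij}$ and $r=q-1$, so that $c_{ij}=z_{ij}^{q-1}$. Then $U\otimes_{K[z]}W$ is free over $K[c]$. Let $Y_i$ be the matrix of $y_i$ in the product of the two bases. Assertion (i) holds since $f_iU=0$. Assertion (ii) follows from Lemma~\ref{lem.veronese} and the last sentence of the previous paragraph.

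For (iii) choose $\zeta_{ij}\in K$ with $\zeta_{ij}^{q-1}=\kappa_{ij}$. By \eqref{eq.root} the $\psi_i(\eta,\zeta)$ are commuting nilpotent matrices, so the sum of their images is a proper subspace. Thus the fibre of $U$ at $(\eta,\zeta)$ is nonzero. Its tensor product with the fibre of $W$ at $\zeta$ is a nonzero quotient of the fibre of $U\otimes_{K[z]}W$ at $c=\kappa$, and $Y_i(\kappa)$ acts on this quotient as $\eta_i$. So the joint generalised eigenspace of the $Y_i(\kappa)$ for $\eta$ is nonzero, and it contains a common eigenvector.
\end{proof}

\section{Refutations of bounded degree for tensor isomorphism}\label{s.tensors}

For a matrix or tensor $A$ over a commutative $K$-algebra, $A^{[q]}$ is obtained by raising every entry to the $q$-th power. Operations on triples of matrices are taken componentwise. We have $(gh)^{[q]}=g^{[q]}h^{[q]}$ and $(g\cdot T)^{[q]}=g^{[q]}\cdot T^{[q]}$.

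The idea of the proof below is to write a hypothetical isomorphism in the form $y^{-1}y^{[q]}$. Certain cubic polynomials in $y$ then take their values in $\mb F_q$. Each choice of values is contradictory, and the degree of a Nullstellensatz identity which shows this is bounded independently of $q$. For large $q$, Proposition~\ref{prop.frobenius} turns these identities into matrix identities of bounded degree.

\begin{theorem}\label{thm.main}
Let $F$ be an algebraic extension of $\mb F_p$, and let $T$ and $T'$ be $n\times n\times n$ tensors over $F$ which are not isomorphic over $K$. Then $\TI(T,T')$ has a PC+Inv refutation of degree at most $36p^2$.
\end{theorem}

\begin{proof}
Let $\mc S=\TI(T,T')$ and let $x$ be the list of entries of $X$ and $X'$. By the effective Nullstellensatz \cite{Ko} there is a number $\Delta\ge3$, depending only on $n$, with the following property. For any finite family of polynomials $f_i$ of degree $\le3$ in $24n^2$ variables without common zero over $K$, there are $h_i$ of degree $\le\Delta$ with $\sum_ih_if_i=1$. Fix a power $q>\Delta$ of $p$ such that all entries of $T$ and $T'$ lie in $\mb F_q$.

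{\it Step 1: passing to matrices which are invertible over $K[x]$.}
Write $K^{2n}=K^n\oplus K^n$. Let $\hat T\in(K^{2n})^{\otimes3}$ be the copy of $T$ on the first summand, and let $\hat T'$ be the copy of $T'$ on the second summand. For $s=1,2,3$ put
$$\Gamma_s=\begin{bmatrix}-I&0\\0&I\end{bmatrix}
\begin{bmatrix}I&-X'_s\\0&I\end{bmatrix}
\begin{bmatrix}I&0\\X_s&I\end{bmatrix}
\begin{bmatrix}I&-X'_s\\0&I\end{bmatrix}.$$
Then $\Gamma_s$ is invertible over $K[x]$, and $\Gamma_s$ and $\Gamma_s^{-1}$ have degree $\le3$. Multiplying out gives
$$\Gamma_s=\begin{bmatrix}X'_sX_s-I&X'_s+(I-X'_sX_s)X'_s\\X_s&I-X_sX'_s\end{bmatrix}
\equiv_3\begin{bmatrix}0&X'_s\\X_s&0\end{bmatrix}.$$
We have $X\cdot T\equiv_3T'$ and $X'\cdot T'\equiv_6(X'X)\cdot T\equiv_6T$. So the triple $\Gamma=(\Gamma_1,\Gamma_2,\Gamma_3)$ satisfies $\Gamma\cdot\hat T\equiv_9\hat T'$ and $\Gamma\cdot\hat T'\equiv_9\hat T$. For $\theta\in\mb F_{q^2}$ put $T_\theta=\theta\hat T+\theta^q\hat T'$. Then $T_\theta^{[q]}=\theta^q\hat T+\theta\hat T'$, and therefore
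\begin{equation}\label{eq.swap}
\Gamma\cdot T_\theta^{[q]}\equiv_9T_\theta.
\end{equation}

{\it Step 2: the Lang equations.}
For triples $y$ and $y'$ of $2n\times2n$ matrices consider the equations
\begin{equation}\label{eq.lang}
y^{[q]}=y\Gamma,\qquad(y')^{[q]}=\Gamma^{-1}y'.
\end{equation}
These are equations as in Proposition~\ref{prop.frobenius}(i) in $24n^2$ unknowns, where each $c_{ij}$ has been replaced by a polynomial in $x$ of degree $\le3$. Make this substitution in the matrices of that proposition. The resulting matrices generate a commutative $K[x]$-subalgebra $R$ of some $\Mat_N(K[x])$, and they are the entries of a solution $(y,y')$ of \eqref{eq.lang} over $R$. By Proposition~\ref{prop.frobenius}(ii), for every polynomial $h$ over $K$ in $24n^2$ variables and every integer $k\ge1$,
\begin{equation}\label{eq.cheap}
\deg h\le k(q-1)\text{\quad implies\quad}\deg h(y,y')\le3k.
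\end{equation}

Let $\Phi_1,\ldots,\Phi_r$ be the following polynomials of degree $\le3$ in the entries of two triples $\eta,\eta'$ of $2n\times2n$ matrices. Those of the {\it first kind} are the entries of $\eta_s\eta'_s-I$, $s=1,2,3$. Those of the {\it second kind} are the entries of $\eta\cdot T_\theta$, $\theta\in\mb F_{q^2}$. Put $\phi_i=\Phi_i(y,y')\in R$. From \eqref{eq.lang} we get
$$(yy')^{[q]}=yy'\text{\quad and\quad}(y\cdot T_\theta)^{[q]}-y\cdot T_\theta=y\cdot\big(\Gamma\cdot T_\theta^{[q]}-T_\theta\big).$$
A cubic monomial in the entries of $y$ has degree $\le3$ in $x$, by \eqref{eq.cheap}. So \eqref{eq.swap} gives
\begin{equation}\label{eq.values}
\phi_i^q=\phi_i\text{ for the first kind,\quad and\quad}\phi_i^q\equiv_{12}\phi_i\text{ for the second kind.}
\end{equation}

{\it Step 3: every choice of values is contradictory.}
Let $b_1,\ldots,b_r\in\mb F_q$, with $b_i=0$ whenever $\Phi_i$ is of the first kind. We claim that the $\Phi_i-b_i$ have no common zero over $K$. Suppose that $(\eta,\eta')$ is one. Then the $\eta_s$ are invertible, and each $\eta\cdot T_\theta$ has its entries in $\mb F_q$. So $\eta^{[q]}\cdot T_\theta^{[q]}=\eta\cdot T_\theta$, that is,
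$$\theta^q\big(\eta^{[q]}\cdot\hat T-\eta\cdot\hat T'\big)+\theta\big(\eta^{[q]}\cdot\hat T'-\eta\cdot\hat T\big)=0\text{\quad for all }\theta\in\mb F_{q^2}.$$
A polynomial of degree $\le q$ with $q^2$ roots is zero. Hence $g\cdot\hat T=\hat T'$ for $g=\eta^{-1}\eta^{[q]}$.

Let $V_1,V_2,V_3$ be the smallest subspaces with $\hat T\in V_1\otimes V_2\otimes V_3$, and define $V'_1,V'_2,V'_3$ in the same way for $\hat T'$. Then $g_s$ maps $V_s$ isomorphically onto $V'_s$. Since $V_s$ lies in the first copy of $K^n$ and $V'_s$ in the second, this isomorphism extends to one between the two copies. So $T$ and $T'$ are isomorphic over $K$, a contradiction.

By the claim, the choice of $q$ and \eqref{eq.cheap}, there are $h_1,\ldots,h_r\in R$ of degree $\le3$ with
\begin{equation}\label{eq.nss}
\sum_ih_i(\phi_i-b_i)=1.
\end{equation}

{\it Step 4: applying the criterion.}
Put $u_{ij}=\tau_j(\phi_i)$, with $\tau_j$ as in \eqref{eq.digits}. List first those $u_{ij}$ for which $\Phi_i$ is of the first kind, and let $l$ be their number. Each $u_{ij}$ is a polynomial of degree $\le3q/p\le3(q-1)$ in $y$ and $y'$. So it has degree $\le9$ in $x$, by \eqref{eq.cheap}. We check the conditions of Proposition~\ref{prop.criterion} with $d=9$.

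Condition (a) follows from \eqref{eq.digits} and \eqref{eq.values}, since $12\le9p$.

For (b), note that $\Gamma_s(0)=\diag(-I,I)$. Choose $\omega\in K$ with $\omega^{q-1}=-1$, and put $\eta_s=\diag(\omega I,I)$ and $\eta'_s=\eta_s^{-1}$. Then $(\eta,\eta')$ solves \eqref{eq.lang} at $x=0$. By Proposition~\ref{prop.frobenius}(iii) there is a nonzero vector in $K^N$ on which each $\phi_i(0)$ acts as the scalar $\Phi_i(\eta,\eta')$. If $\Phi_i$ is of the first kind, this scalar is $0$, so the vector is killed by all the $u_{ij}(0)$.

For (c), let $a_{ij}\in\mb F_p$ be given, with $a_{ij}=0$ whenever $\Phi_i$ is of the first kind. Put $b_i=\sum_j\gamma_j^*a_{ij}$. By \eqref{eq.digits} the identity \eqref{eq.nss} reads
$$\sum_{i,j}h_i\gamma_j^*(u_{ij}-a_{ij})=1.$$
So Proposition~\ref{prop.criterion} gives a refutation of degree at most $4p^2\cdot9$.
\end{proof}

\begin{corollary}
Conjecture~1.7 of \cite{GGPS} is false over every algebraic extension of a finite field. For a fixed field $\mb F_q$ it also fails for isomorphism over $\mb F_q$ itself, expressed by adding the field equations $x_i^q-x_i$ to $\TI(T,T')$.
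\end{corollary}

\begin{proof}
The first assertion is immediate from Theorem~\ref{thm.main}. The second follows from Theorem~\ref{thm.finite} with $d=\max(3,q)$.
\end{proof}

\begin{remarks}
1.\ The refutations in Theorems~\ref{thm.finite} and \ref{thm.main} use the inversion rule only once; see the proof of Lemma~\ref{lem.rank}. So for the hard instances of \cite[Thm.~1.1]{GGPS} over a fixed finite field, one application of the rule lowers the degree from $\Omega(n)$ to a constant.\\
2.\ The matrices in this application are extremely large. Theorem~\ref{thm.main} gives neither short refutations nor an algorithm for tensor isomorphism.\\
3.\ The hypothesis that $F$ is algebraic over $\mb F_p$ is used to find a $q$ with $T^{[q]}=T$ and $(T')^{[q]}=T'$. The proof therefore applies over any field of characteristic $p$ to tensors with entries algebraic over $\mb F_p$. It does not apply to transcendental entries or in characteristic zero.
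\end{remarks}

\section{Lower bounds}\label{s.lower}

In this section the characteristic is arbitrary. Both bounds rest on the fact that the inversion rule preserves approximate solutions, with a loss that does not depend on the size of the matrices. For a matrix $A$ over a field with an additive non-archimedean valuation $v$, let $v(A)$ be the smallest valuation of an entry.

\begin{lemma}\label{lem.valuation}
If $A$ and $B$ are square matrices with $v(AB-I)>0$, then
$$v(BA-I)\ge v(AB-I)+v(A)+v(B).$$
\end{lemma}

\begin{proof}
The matrix $AB$ is invertible over the valuation ring. So $B$ is invertible with $B^{-1}=(AB)^{-1}A$, and $BA-I=B(AB-I)(AB)^{-1}A$.
\end{proof}

The system in the next theorem is a variant of the example of Masser and Philippon for the effective Nullstellensatz; see \cite{Br}.

\begin{theorem}\label{thm.degree}
Over any field, every PC+Inv refutation of the unsatisfiable system
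$$x_0y-1,\qquad x_{i+1}-x_i^2\quad(0\le i<n),\qquad x_n$$
has degree at least $n-\log_2(3n)$.
\end{theorem}

\begin{proof}
Consider a derivation of degree $D<n-\log_2(3n)$. Then $2^{n-D}>3D$. Substitute $x_i=t^{2^i}$ and $y=t^{-1}$, and let $v(f)$ be the $t$-adic valuation of the image of $f$ in $F(t)$.

A monomial of degree $\le D$ is mapped to $t^{s-k}$, where $0\le k\le D$ and $s$ is a sum of at most $D$ powers of $2$. If $s\ge2^n$, then $s-k\ge2^n-D$. If $s<2^n$, then $s$ has at most $D$ nonzero binary digits, so $s-k\le2^n-2^{n-D}<2^n-3D$. Hence, for $\deg f\le D$,
\begin{equation}\label{eq.gap}
v(f)\ge2^n-3D\text{\quad implies\quad}v(f)\ge2^n-D.
\end{equation}

We show by induction that $v(f)\ge2^n-D$ for every $f$ in the derivation. The given polynomials have valuation $\infty$ or $2^n$. Linear combinations preserve the bound. Multiplication by a variable lowers the valuation by at most $1$. In an application of the inversion rule we have $v(A),v(B)\ge-D$, so by Lemma~\ref{lem.valuation} the loss is at most $2D$. In the last two cases \eqref{eq.gap} restores the bound. Since $v(1)=0<2^n-D$, the derivation is not a refutation.
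\end{proof}

Now let $F=\mb Q$. The {\it bit size} of a derivation is its length when the polynomials, the scalars in the linear combinations and the matrices in the inversion steps are written out, with rational numbers as fractions in binary. The idea of forcing large denominators by divisibility is due to Alekseev, Grigoriev, Hirsch and Tzameret \cite{AGHT}. Alekseev \cite{Al} applied it to the polynomial calculus with extension variables.

\begin{lemma}\label{lem.denominators}
Assume that $\mc S\subseteq\mb Z[x]$ has a common zero modulo $M$. Given a PC+Inv refutation of $\mc S$ over $\mb Q$, let $\delta$ be the product, with repetitions, of the denominators of all scalars and matrix coefficients used in its steps. Then $M$ divides $\delta^2$.
\end{lemma}

\begin{proof}
Let $a$ be an integral point at which $\mc S$ vanishes modulo $M$. Let $v$ be the valuation attached to a prime, and suppose that $v(M)>2v(\delta)$. Let $\delta_i$ be the product of the denominators used in the first $i$ steps. We claim that every $f$ produced in these steps satisfies $v(f(a))\ge v(M)-2v(\delta_i)$; note that this number is positive. The induction step is clear for the rules of PC. If step $i$ is an inversion, then $A(a)$ and $B(a)$ have valuation at least $v(\delta_{i-1})-v(\delta_i)$, and Lemma~\ref{lem.valuation} applies. For $f=1$ the claim gives a contradiction.
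\end{proof}

\begin{theorem}\label{thm.size}
There are $n\times n\times n$ tensors $T$ and $T'$, one pair for each sufficiently large $n$, with entries in $\{0,1,2\}$, such that $\TI(T,T')$ is unsatisfiable and each of its PC+Inv refutations over $\mb Q$ has bit size $2^{\Omega(n)}$.
\end{theorem}

\begin{proof}
Let $m\ge1$ and put $M=2^{2^m}-1$. We construct tensors of side $O(m)$ which are isomorphic modulo $M$, but not over $\mb C$.

Let $Y$ be the cell complex with one vertex, loops $a_0,\ldots,a_m$, and $2$-cells $\sigma$, $\rho$ and $\pi_i$ $(0\le i<m)$ attached along $a_0$, $a_m$ and $a_i^2a_{i+1}^{-1}$ respectively. The chain
$$\zeta=2^m\sigma-\rho-\sum_{i=0}^{m-1}2^{m-1-i}\pi_i$$
is a cycle. The cochain $a_i\mapsto2^i$ has coboundary $\sigma^*+2^m\rho^*$, so the class of $\sigma^*$ in $H^2(Y,\mb Z)$ is divisible by $2^m$.

Subdivide $Y$ into a simplicial complex with $O(m)$ simplices, and let $P$ be its poset of faces. The edges and triangles of the barycentric subdivision are the chains $u<v$ and $u<v<w$ in $P$. Let $\epsilon$ be the $2$-cochain which is $1$ on one such triangle inside $\sigma$ and $0$ on all others. It represents the class of $\pm\sigma^*$. Hence there is an integral $1$-cochain $\varphi$ with
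\begin{equation}\label{eq.cocycle}
\epsilon(u,v,w)\equiv\varphi(u,v)+\varphi(v,w)-\varphi(u,w)\pmod{2^m},
\end{equation}
and $\epsilon$ takes the value $\pm2^m$ on the subdivision of $\zeta$.

For $t\in\{1,2\}$ let $\Lambda_t$ be the twisted incidence algebra of $P$. It has basis $e_{uv}$, $u\le v$, and
$$e_{uv}e_{v'w}=0\ \text{ if }v\ne v',\qquad e_{uv}e_{vw}=t^{\epsilon(u,v,w)}e_{uw},$$
where $\epsilon(u,v,w)=0$ unless $u<v<w$. This algebra has a unit, and it is associative because $P$ has no chain of four elements. Its dimension is $O(m)$. By adding isolated points to $P$ we can make the dimension equal to any given large $n$, with $m=\Omega(n)$. Let $T$ and $T'$ be the tensors of structure constants of $\Lambda_1$ and $\Lambda_2$.

Since $2^{2^m}\equiv1\pmod M$, it follows from \eqref{eq.cocycle} that $e_{uu}\mapsto e_{uu}$, $e_{uv}\mapsto2^{\varphi(u,v)}e_{uv}$ is an isomorphism $\Lambda_2\to\Lambda_1$ over $\mb Z/M\mb Z$. So $\TI(T,T')$ has a zero modulo $M$.

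Suppose that $T$ and $T'$ are isomorphic over $\mb C$. Then there are linear bijections $f,g,h:\Lambda_2\to\Lambda_1$ with $h(ab)=f(a)g(b)$. We use Albert's argument \cite{Alb} to obtain an algebra isomorphism. From $h(a)=f(a)g(1)=f(1)g(a)$ we see that $f(1)$ and $g(1)$ are units and that $h(ab)=h(a)h(1)^{-1}h(b)$. So $a\mapsto h(1)^{-1}h(a)$ is an isomorphism of algebras.

In a finite dimensional algebra any two complete sets of primitive orthogonal idempotents are conjugate up to order. So we may assume that this isomorphism maps $e_{uu}$ to $e_{\bar u\bar u}$ for a permutation $u\mapsto\bar u$ of $P$. It then maps $e_{uv}$ to $\kappa(u,v)e_{\bar u\bar v}$ with $\kappa(u,v)\in\mb C^\times$. Comparing products gives
$$2^{\epsilon(u,v,w)}=\kappa(u,v)\kappa(v,w)\kappa(u,w)^{-1}\text{\quad for }u<v<w.$$
Thus $2^\epsilon$ is a coboundary with values in $\mb C^\times$. Evaluating it on the subdivision of $\zeta$ gives $2^{\pm2^m}=1$, which is false. So $\TI(T,T')$ is unsatisfiable.

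By Lemma~\ref{lem.denominators}, the denominators in a refutation have product at least $M^{1/2}$. Together they have at least $2^{m-1}-1$ binary digits.
\end{proof}

\begin{remark}
Theorem~\ref{thm.size} holds for refutations of any degree, but it concerns the size of the coefficients and says nothing about the number of monomials. We do not know a superpolynomial size lower bound for tensor isomorphism in PC+Inv over a fixed finite field. By Theorem~\ref{thm.main}, such a bound cannot come from a lower bound on the degree alone.
\end{remark}

\end{document}
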